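\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lipo}{\operatorname{Lip}_0}
\newcommand{\Cone}{\mathcal{C}_0^1}
\newcommand{\Pol}{\mathcal{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[Riesz products and projections onto polynomials]{Riesz products and projections of Lipschitz functions onto polynomials}
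\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'ajek and Russo proved that the $2$-homogeneous polynomials on a Banach space $X$ are not complemented in $\Lipo(B_X)$ if $X$ contains uniformly complemented Euclidean spaces, and in particular if $X$ has non-trivial type. We give a short and elementary proof. Testing a projection on a Riesz product yields the underlying finite-dimensional estimate in a few lines, with the sharp order $n^{1/2}$ in place of $n^{1/5}$. We also treat spaces with non-trivial type directly, without the theorems of Figiel--Tomczak-Jaegermann and Pisier. That argument covers every infinite-dimensional space whose dual has finite cotype, such as $c_0$.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real Banach space with closed unit ball $B_X$, and let $\Lipo(B_X)$ be the space of Lipschitz functions on $B_X$ that vanish at the origin. By restriction to the ball, the space $\Pol({}^kX)$ of $k$-homogeneous polynomials becomes a closed subspace of $\Lipo(B_X)$. For $k=1$ this subspace is $X^*$, and a theorem of Lindenstrauss \cite{Lin} shows that it is always complemented. H\'ajek and Russo \cite{HR} asked what happens in the next degree.

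\begin{problem}\label{problem}
For which Banach spaces $X$ is there a bounded projection from $\Lipo(B_X)$ onto $\Pol({}^2X)$?
\end{problem}

They gave a negative answer for a large class of spaces, and the purpose of this note is to prove their results in a simpler way. The heart of the matter is an estimate on the Euclidean space $E_n=(\R^n,|\cdot|)$. Here and below, norms of projections refer to the Lipschitz norm.

\begin{mainth}\label{A}
Every projection $Q$ from $\Cone(B_{E_n})$, or from $\Lipo(B_{E_n})$, onto $\Pol({}^2E_n)$ satisfies
\[
\|Q\|\geq\frac{n-1}{\sqrt{en}}.
\]
\end{mainth}

The bound in \cite[Theorem A]{HR} is $C(n-2\sqrt2)^{1/5}$, with $C=\frac25\big(\frac{\sqrt2-1}{3}\cdot\frac{\pi}{72}\big)^{1/5}<\frac25$. It is vacuous for $n\leq2$, and for $n\geq 3$ it follows from Theorem~\ref{A}, since then $(n-1)/\sqrt{en}\geq\frac25\sqrt n$. The order $\sqrt n$ is optimal (Remark~\ref{sharp}).

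The proof in \cite{HR} makes a minimal projection invariant under the orthogonal group, by Rudin's averaging method \cite{Rud}. It then applies the projection to two sums of smooth cut-off functions, and controls two unknown coefficients by a second averaging, a case distinction and an optimisation. Our proof needs none of these steps. It applies an arbitrary projection to the polynomials
\[
f_u(x)=1-\operatorname{Re}\prod_{j=1}^n(1+iu_jx_j)\qquad(u\in\{-1,1\}^n)
\]
and observes that the mean value of $(Qf_u)(u)$ is exactly $\binom n2$.

Both ingredients have a long history. Riesz products with imaginary coefficients go back to Salem and Zygmund \cite{SZ}, and Blei \cite{Blei} uses the same products on the discrete cube in his work on the Grothendieck inequality. Bounding a projection from below by computing a trace is also classical. For polynomials with the supremum norm, see the recent paper of Defant and Masty{\l}o \cite{DM} and its references.

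We turn to the infinite-dimensional result. Saying that $X$ contains \emph{uniformly complemented} $(\ell_2^n)_{n=1}^\infty$ amounts to the following: there is $M$ such that, for each $n$, some operators $S\colon X\to E_n$ and $T\colon E_n\to X$ satisfy
\begin{equation}\label{factor}
ST=\mathrm{id}_{E_n},\qquad\|S\|\leq1,\qquad\|T\|\leq M.
\end{equation}

\begin{mainth}\label{B}
Let $X$ be an infinite-dimensional Banach space. Suppose that
\begin{enumerate}[\upshape(a)]
\item $X$ contains uniformly complemented $(\ell_2^n)_{n=1}^\infty$, or
\item $X^*$ has finite cotype.
\end{enumerate}
Then $\Pol({}^2X)$ is not complemented in $\Lipo(B_X)$. In particular, this holds if $X$ has non-trivial type, if $X=\ell_2$, or if $X=c_0$.
\end{mainth}

Case (a), with its consequences for non-trivial type and for $\ell_2$, is \cite[Theorem B]{HR}. As in that paper, it follows formally from Theorem~\ref{A}. To get from non-trivial type to (a), however, one needs the theorem of Figiel and Tomczak-Jaegermann \cite{FTJ} together with Pisier's $K$-convexity theorem \cite{Pis}. Case (b) removes this dependence, since its proof uses only the Dvoretzky--Rogers lemma. To our knowledge, case (b) is new; the space $c_0$ is singled out in \cite{HR} as lying outside the results there.

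Some hypothesis on $X$ is necessary. The space $\Pol({}^2X)$ is isomorphic to $\ell_\infty$, and hence complemented, when $X=\ell_1$ \cite{AS} and more generally when $X$ is a separable infinite-dimensional $\mathcal L_1$-space \cite{AF}.

Section~\ref{prelim} fixes notation and proves the few standard facts we use. Theorem~\ref{A} is proved in Section~\ref{secA}. Section~\ref{secB} contains the proof of Theorem~\ref{B} and its extension to all degrees $k\geq2$.

\section{Preliminary material}\label{prelim}

\subsection{Spaces of Lipschitz functions}
The norm of $f\in\Lipo(B_X)$ is its Lipschitz constant $\Lip(f)$. Since $\|f\|_\infty\leq\Lip(f)$, we have
\begin{equation}\label{product}
\Lip(fg)\leq\|f\|_\infty\Lip(g)+\|g\|_\infty\Lip(f)\leq2\Lip(f)\Lip(g)
\end{equation}
for $f,g\in\Lipo(B_X)$. The subspace $\Cone(B_{E_n})$ of $\Lipo(B_{E_n})$ consists of the functions that have a uniformly continuous gradient on the open ball. It contains every polynomial that vanishes at $0$.

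\subsection{Polynomials}
Each $P\in\Pol({}^kX)$ has the form $P(x)=P^\vee(x,\dots,x)$ for a unique bounded symmetric $k$-linear form $P^\vee$. We regard $P$ as a function on all of $X$, but $\Lip(P)$ always means its Lipschitz constant on $B_X$. By polarisation, $\Lip(P)$ and $\|P^\vee\|$ are equivalent norms on $\Pol({}^kX)$. In degree two there is an exact formula.

\begin{fact}\label{quad}
If $P\in\Pol({}^2X)$, then $\Lip(P)=2\|P^\vee\|$. In particular, $|P(x)|\leq\frac12\Lip(P)\|x\|^2$ for all $x\in X$.
\end{fact}

\begin{proof}
The identity $P(x)-P(y)=P^\vee(x+y,x-y)$ gives $\Lip(P)\leq2\|P^\vee\|$. Conversely, the derivative of $P$ at $x$ is $2P^\vee(x,\cdot)$, and its norm is at most $\Lip(P)$ when $\|x\|<1$.
\end{proof}

\subsection{Random signs and the Dvoretzky--Rogers lemma}
We write $\E$ for the arithmetic mean over $u\in\{-1,1\}^n$. For $A\subseteq\{1,\dots,n\}$ and $x\in\R^n$, put $x_A=\prod_{j\in A}x_j$. Then $\E[u_Au_{A'}]$ equals $1$ if $A=A'$, and $0$ otherwise.

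A space $Y$ has \emph{type} $p$, respectively \emph{cotype} $q$, if there is a constant $c$ such that all finite sequences $(y_j)$ in $Y$ satisfy
\[
\Big(\E\Big\|\sum_ju_jy_j\Big\|^2\Big)^{1/2}\leq c\Big(\sum_j\|y_j\|^p\Big)^{1/p},
\quad\text{resp.}\quad
\Big(\sum_j\|y_j\|^q\Big)^{1/q}\leq c\Big(\E\Big\|\sum_ju_jy_j\Big\|^2\Big)^{1/2}.
\]
Non-trivial type means $p>1$, and finite cotype means $q<\infty$. If $X$ has type $p>1$, then $X^*$ has cotype $p/(p-1)$. To see this, apply the Cauchy--Schwarz inequality to
\[
\sum_j\psi_j(y_j)=\E\Big\langle\sum_ju_j\psi_j,\sum_ju_jy_j\Big\rangle\qquad(\psi_j\in X^*,\ y_j\in X)
\]
and take the supremum over $\sum_j\|y_j\|^p\leq1$.

The following lemma \cite{DR} is needed only for case (b) of Theorem~\ref{B}. We recall its standard proof (cf.\ \cite[Lemma 1.3]{DJT}).

\begin{lemma}[Dvoretzky--Rogers]\label{DRlemma}
Every $2n$-dimensional normed space $Y$ contains vectors $\p_1,\dots,\p_n$ with $\|\p_j\|\geq\frac12$ and $\|\sum_j\lambda_j\p_j\|\leq|\lambda|$ for all $\lambda\in E_n$.
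\end{lemma}

\begin{proof}
Fix a basis of $Y$, and let $U\colon E_{2n}\to Y$ maximise $|\det U|$ subject to $\|U\|=1$. If $\Pi$ is an orthogonal projection of rank $m$ and $t>0$, maximality gives
\[
(1+t)^m=\frac{\det(U+tU\Pi)}{\det U}\leq\|U+tU\Pi\|^{2n}\leq(1+t\|U\Pi\|)^{2n}.
\]
Letting $t\to0$, we get $\|U\Pi\|\geq m/(2n)$. So we can choose, one at a time, orthonormal vectors $w_1,\dots,w_n$ with $\|Uw_j\|\geq\frac12$. Put $\p_j=Uw_j$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{secA}

The quadratic form $\sum_{j<l}u_ju_lx_jx_l$ has Lipschitz constant $n-1$ on $B_{E_n}$. The Riesz product adds terms of higher degree that lower this constant to $O(\sqrt n)$, and these terms disappear when we take the mean over $u$.

\begin{proof}[Proof of Theorem \ref{A}]
For $u\in\{-1,1\}^n$, consider the polynomial
\begin{equation}\label{riesz}
f_u(x)=1-\operatorname{Re}\prod_{j=1}^n(1+iu_jx_j)=\sum_{|A|=2}u_Ax_A-\sum_{|A|=4}u_Ax_A+\cdots.
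\end{equation}
It vanishes at $0$, so it lies in the domain of $Q$.

\medskip\noindent\textbf{Step 1.} \textit{The Lipschitz constant of $f_u$.}
For $|x|\leq1$ and each $j$,
\[
|\partial_jf_u(x)|\leq\prod_{l\neq j}|1+iu_lx_l|=\prod_{l\neq j}(1+x_l^2)^{1/2}\leq e^{|x|^2/2}\leq\sqrt e.
\]
Hence $\Lip(f_u)\leq\sqrt{en}$.

\medskip\noindent\textbf{Step 2.} \textit{The mean of $(Qf_u)(u)$.}
Write $(Qf)(x)=\sum_{j\leq l}a_{jl}(f)x_jx_l$, where the $a_{jl}$ are linear functionals. By \eqref{riesz}, the function $\E[u_ju_lf_u]$ is the monomial $x_jx_l$ if $j<l$, and it is zero if $j=l$. Since $Q$ fixes these monomials,
\[
\E\big[(Qf_u)(u)\big]=\sum_{j\leq l}a_{jl}\big(\E[u_ju_lf_u]\big)=\sum_{j<l}a_{jl}(x_jx_l)=\frac{n(n-1)}2.
\]
On the other hand, $|u|^2=n$, so Fact~\ref{quad} and Step 1 give $(Qf_u)(u)\leq\frac n2\|Q\|\sqrt{en}$ for every $u$. Therefore $n-1\leq\|Q\|\sqrt{en}$.
\end{proof}

\begin{remark}\label{sharp}
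There is a projection from $\Lipo(B_{E_n})$ onto $\Pol({}^2E_n)$ of norm at most $\sqrt{n+2}$. Let $\nu$ be normalised Lebesgue measure on $B_{E_n}$, so that $\int\langle z,x\rangle\langle z,y\rangle\,d\nu(z)=\langle x,y\rangle/(n+2)$. Lipschitz functions are differentiable almost everywhere, so we may set
\[
(Q_0f)(x)=\frac{n+2}2\int\langle\nabla f(z),x\rangle\langle z,x\rangle\,d\nu(z).
\]
If $f(z)=\langle Hz,z\rangle$ with $H$ symmetric, then $\nabla f(z)=2Hz$ and $Q_0f=f$. For $|x|\leq1$ we have $\int|\langle z,x\rangle|\,d\nu(z)\leq(n+2)^{-1/2}$, whence $\Lip(Q_0f)=2\|(Q_0f)^\vee\|\leq\sqrt{n+2}\,\Lip(f)$.
\end{remark}

\section{Infinite-dimensional results}\label{secB}

The first case of Theorem~\ref{B} is obtained by the transfer argument of \cite{HR}.

\begin{proof}[Proof of Theorem \ref{B}, case {\upshape(a)}]
Suppose that $Q$ is a bounded projection from $\Lipo(B_X)$ onto $\Pol({}^2X)$. Given $n$, take $S$ and $T$ as in \eqref{factor}. Then $Q_nf=\big(Q(f\circ S)\big)\circ T$ defines a projection from $\Lipo(B_{E_n})$ onto $\Pol({}^2E_n)$. By Fact~\ref{quad}, $\|Q_n\|\leq M^2\|Q\|$. For large $n$ this contradicts Theorem~\ref{A}.
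\end{proof}

For the second case we borrow an idea from \cite{HR}: a point of the Euclidean ball has few large coordinates. We split each coordinate into a uniformly small part and a remainder that is flat near zero. A product of two small parts has a small Lipschitz constant, while every signed sum of the remainders has a Lipschitz constant bounded independently of $n$.

\begin{proof}[Proof of Theorem \ref{B}, case {\upshape(b)}]
Let $X^*$ have cotype $q<\infty$ with constant $c$. Suppose that $Q$ is a projection from $\Lipo(B_X)$ onto $\Pol({}^2X)$ of norm $K<\infty$. Fix $n$ and $\e>0$.

Lemma~\ref{DRlemma} gives $\p_1,\dots,\p_n\in X^*$, each of norm at least $\frac12$, such that $S=(\p_1,\dots,\p_n)$ maps $B_X$ into $B_{E_n}$. Choose $v_j\in B_X$ with $\p_j(v_j)\geq\frac13$, and put
\[
\Lambda_{jl}(f)=2(Qf)^\vee(v_j,v_l)\qquad(1\leq j,l\leq n).
\]
Then $\Lambda_{jl}=\Lambda_{lj}$, and $\|\Lambda_{jl}\|\leq K$ by Fact~\ref{quad}. Since $Q$ fixes $\p_j\p_l$,
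\begin{equation}\label{lower}
\sum_{j,l}\Lambda_{jl}(\p_j\p_l)=\Big(\sum_j\p_j(v_j)\Big)^2+\sum_{j,l}\p_j(v_l)\p_l(v_j)\geq\frac{n^2}9-\sum_l|Sv_l|^2\geq\frac{n^2}9-n.
\end{equation}

Now define
\[
r_j=\e\sin(\p_j/\e),\qquad g_j=\p_j-r_j,\qquad h_j=\p_j+r_j.
\]
Then $\p_j\p_l=r_jr_l+\frac12(g_jh_l+g_lh_j)$, so by symmetry
\begin{equation}\label{split}
\sum_{j,l}\Lambda_{jl}(\p_j\p_l)=\sum_{j,l}\Lambda_{jl}(r_jr_l)+\sum_{j,l}\Lambda_{jl}(g_jh_l).
\end{equation}
We have $|r_j|\leq\e$ and $\Lip(r_j)\leq1$. By \eqref{product}, the first sum on the right is at most $2\e Kn^2$.

To bound the second sum, let $u\in\{-1,1\}^n$. The gradient of $t\mapsto\sum_ju_j(t_j-\e\sin(t_j/\e))$ has norm at most $1/\e$ on $B_{E_n}$, because $0\leq1-\cos s\leq|s|$. Composing with $S$ gives $\Lip(\sum_ju_jg_j)\leq1/\e$. Fix $l$ and put $\psi_j=2\big(Q(g_jh_l)\big)^\vee(\cdot,v_l)\in X^*$. Since $\Lip(h_l)\leq2$, Fact~\ref{quad} and \eqref{product} show that
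\[
\Big\|\sum_ju_j\psi_j\Big\|\leq K\Lip\Big(h_l\sum_ju_jg_j\Big)\leq\frac{4K}\e\qquad\text{for every }u.
\]
By H\"older's inequality and cotype,
\[
\sum_j\Lambda_{jl}(g_jh_l)=\sum_j\psi_j(v_j)\leq\sum_j\|\psi_j\|\leq\frac{4cK}\e\,n^{1-1/q}.
\]
Summing over $l$, and comparing \eqref{split} with \eqref{lower}, we obtain
\[
\frac19-\frac1n\leq2\e K+\frac{4cK}{\e n^{1/q}}.
\]
Letting $n\to\infty$ and then $\e\to0$ gives a contradiction.

The particular cases follow. A space with non-trivial type satisfies (b) by Section~\ref{prelim}, the space $\ell_2$ satisfies (a), and $c_0^*=\ell_1$ has cotype $2$.
\end{proof}

We finish with higher degrees. Let $\Pol_0^k(X)$ be the space of polynomials of degree at most $k$ that vanish at $0$. Under hypothesis (a), the next result is \cite[Theorem 4.3]{HR}, where the homogeneous case is obtained by reworking the finite-dimensional argument. Here it follows directly from Theorem~\ref{B}. We use an explicit form of the fact, due to Aron and Schottenloher \cite{AS}, that $\Pol({}^{k-1}X)$ is isomorphic to a complemented subspace of $\Pol({}^kX)$.

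\begin{theorem}\label{higher}
Let $X$ be as in Theorem~\ref{B}, and let $k\geq2$. Then neither $\Pol({}^kX)$ nor $\Pol_0^k(X)$ is complemented in $\Lipo(B_X)$.
\end{theorem}

\begin{proof}
Choose $z\in X$ and $\zeta\in X^*$ with $\zeta(z)=1$. For $k\geq3$, define a bounded operator $D\colon\Pol({}^kX)\to\Pol({}^{k-1}X)$ by
\[
(DP)(x)=\int_0^1(\partial_zP)\big(x-t\zeta(x)z\big)\,dt,
\]
where $\partial_zP(y)=kP^\vee(z,y,\dots,y)$ is the derivative in direction $z$. Then
\[
\zeta(x)(DP)(x)=P(x)-P(x-\zeta(x)z).
\]
If $P=\zeta R$ with $R\in\Pol({}^{k-1}X)$, the last term vanishes, so $D(\zeta R)=R$ off $\ker\zeta$, and hence everywhere by continuity. Thus, if $Q$ is a bounded projection onto $\Pol({}^kX)$, then $f\mapsto DQ(\zeta f)$ is a projection onto $\Pol({}^{k-1}X)$, bounded by \eqref{product}. The first assertion follows from Theorem~\ref{B} by induction on $k$.

For the second, solve the Vandermonde system $\sum_{m=1}^kc_m(m/k)^d=\delta_{d,2}$, $1\leq d\leq k$. The map $P\mapsto\sum_{m=1}^kc_mP(\frac mk\,\cdot)$ is a bounded projection from $\Pol_0^k(X)$ onto $\Pol({}^2X)$. Composing it with a bounded projection onto $\Pol_0^k(X)$ would contradict Theorem~\ref{B}.
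\end{proof}

\end{document}
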